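\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}

\title{When Does a Cursed Sequential Equilibrium Exist?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fong, Lin and Palfrey proved that every finite multi-stage game with observed actions has a $\chi$-cursed sequential equilibrium ($\chi$-CSE). They left continuous types and infinite horizons open. This paper determines exactly how far their theorem extends when type spaces are compact, the prior has a continuous positive density, and the horizon is arbitrary. For $\chi=0$ and $\chi=1$ an equilibrium always exists. For $0<\chi<1$, a prior guarantees existence if and only if there are finitely many types, or at most one player has private information, or there are two players with independent types. With atomless types, every other prior admits a two-stage, two-action counterexample that does not depend on off-path beliefs. Approximate equilibria always exist, as do equilibria in which players privately draw their behavioral plans.
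\end{abstract}

\section{Introduction}

A cursed player underestimates how much the actions of others depend on what they know \cite{ER}. Fong, Lin and Palfrey \cite{FLP}, henceforth FLP, carried this idea to multi-stage games with observed actions. Their Proposition 1 shows that a $\chi$-cursed sequential equilibrium exists for every degree of cursedness $\chi\in[0,1]$, provided that types, actions and stages are finite in number. Many applications need a continuum of types or an infinite horizon, and FLP list both extensions as open.

One would expect existence to survive under the usual regularity assumptions. It does for rational players and for fully cursed players. For every intermediate $\chi$ it fails, and this paper identifies the priors for which it fails.

Section \ref{s:model} extends the definition of $\chi$-CSE to compact type spaces and infinite horizons. It also defines a weak version that makes no reference to off-path beliefs.

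Section \ref{s:general} states the main result, Proposition \ref{p:main}, and gives its positive half. Call a prior \emph{simple} if at most one player has private information, or if there are two players with independent types. For $0<\chi<1$, all games with a given prior have a $\chi$-CSE exactly when the prior is finite or simple. They all have a weak $\chi$-CSE exactly when it is purely atomic or simple. The same section shows how to restore existence for every prior.

Section \ref{s:counter} constructs the counterexamples. Existence proofs with infinitely many types replace the behavior of nearby types by an average. A Bayesian observer weights each type's current behavior by the probability that this type made the earlier moves, and these weights are the same for all observers. Partially cursed observers can disagree about the weights, so that no single average suits them all. I turn any such disagreement, however small, into a game whose equilibrium conditions have no measurable solution. Section \ref{s:end} concludes.

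I know of no earlier general existence theorem for $\chi$-CSE beyond that of FLP. The comparison in \cite{FLP2} stays within their framework, and Cohen and Li \cite{CL,CL2} study different solution concepts. For rational players, Milgrom and Weber \cite{MW} prove existence in static games with absolutely continuous information. Myerson and Reny \cite{MR} and Greinecker, Meier and Podczeck \cite{GMP} extend sequential equilibrium to infinite games, and I include $\chi=0$ only as a benchmark. The examples of Simon \cite{Simon} and Hellman \cite{Hellman} lack equilibria because of an ergodic obstruction built into a singular prior. I borrow that obstruction, but here the prior is absolutely continuous and the obstruction is generated by cursed updating. Using one player's types to pin down another's behavior pointwise is in the spirit of \cite{KRS}. The positive results use logit responses \cite{MP}, distributional strategies \cite{MW}, and continuity at infinity \cite{FL}.

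\section{The Model}\label{s:model}

\subsection{Multi-Stage Games with Compact Type Spaces}

There are $n\ge2$ players. Player $i$'s type lies in a compact metric space $\Theta_i$ of diameter at most one. Throughout, a \emph{prior} is a probability measure $F$ on $\Theta=\prod_i\Theta_i$ that has full-support marginals $F_i$ and a continuous, strictly positive density $f$ with respect to $\bigotimes_iF_i$. Put $F_{-i}=\bigotimes_{j\ne i}F_j$ and $F(\cdot|\theta_i)=f(\theta_i,\cdot)F_{-i}$.

Player $i$ is \emph{informed} if $\Theta_i$ has more than one point. The prior is \emph{finite} if $\Theta$ is finite, and \emph{purely atomic} if it is carried by a countable set. It is \emph{simple} if at most one player is informed, or if $n=2$ and $f\equiv1$.

At a public history $h$, of length $|h|$, each player chooses from a nonempty finite set $A_i(h)$. The profile $a$ is observed and play moves to $ha$. A player \emph{has a choice} at $h$ if $|A_i(h)|>1$. The set $Z$ of infinite histories is compact in the product topology, and each payoff $u_i:Z\times\Theta\to\mathbb R$ is continuous. A game ends when nobody has any further choice, so finite horizons are included.

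A \emph{plan} for $i$ is an element $\tau_i$ of the compact space $\mathcal T_i=\prod_h\Delta(A_i(h))$. A behavioral strategy is a Borel map $\sigma_i:\Theta_i\to\mathcal T_i$. It is \emph{totally mixed} if $\sigma_i(a_i|h,\theta_i)>0$ for all $a_i,h,\theta_i$.

\subsection{Cursed Sequential Equilibrium}

An assessment consists of a profile $\sigma$ and beliefs $\mu_i(\cdot|h,\theta_i)\in\Delta(\Theta_{-i})$. Fix $i$ and $\theta_i$, and drop them from the notation. The player's \emph{conjecture} at $h$ is the joint law
\[
\gamma(d\theta_{-i},a_{-i}|h)=\mu(d\theta_{-i}|h)\,\sigma_{-i}(a_{-i}|h,\theta_{-i}).
\]
Its marginals are $\mu(\cdot|h)$ and the average strategy $\bar\sigma(\cdot|h)$. The player perceives the others as using $\sigma^\chi=\chi\bar\sigma+(1-\chi)\sigma_{-i}$. The $\chi$-cursed Bayes' rule of FLP starts from $F(\cdot|\theta_i)$ and requires
\begin{equation}\label{e:bayes}
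\bar\sigma(a_{-i}|h)\,\mu(\cdot|ha)=\chi\,\bar\sigma(a_{-i}|h)\,\mu(\cdot|h)+(1-\chi)\,\gamma(\cdot,a_{-i}|h).
\end{equation}
Let $U_i(\tau_i|h,\theta_i)$ be the expectation of $u_i$ when $\theta_{-i}$ is drawn from $\mu(\cdot|h)$ and play continues from $h$ according to $\tau_i$ and $\sigma^\chi$.

\begin{definition}\label{d:cse}
An assessment is \emph{$\chi$-consistent} if there are totally mixed profiles $\sigma^k$, with beliefs given by \eqref{e:bayes}, whose conjectures converge weakly to those of the assessment for all $i,h,\theta_i$, and such that $\sigma_i^k(\theta_i)\to\sigma_i(\theta_i)$ at every isolated type. It is a \emph{$\chi$-CSE} if, in addition, $\sigma_i(\theta_i)$ maximizes $U_i(\cdot|h,\theta_i)$ for all $i,h,\theta_i$.
\end{definition}

In a finite game this is the definition of FLP. In general, consistency implies \eqref{e:bayes}, because that equation survives weak limits.

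Other topologies could be used to define consistency, so it is useful to have a requirement that needs none. Let $\chi>0$. Call $h$ \emph{plausible for $i$} if each move $a_{-i}$ along $h$ is made with positive probability by a set of types of positive $F_{-i}$-measure. By induction, \eqref{e:bayes} determines $i$'s beliefs at plausible histories, and these beliefs have the same null sets as $F_{-i}$. From a plausible history, $i$ expects to reach only plausible ones. Hence $\sigma$ alone determines $U_i$ there.

\begin{definition}
A profile $\sigma$ is a \emph{weak $\chi$-CSE} if, for every $i$, almost every type's plan is optimal at every history that is plausible for $i$.
\end{definition}

The profile of a $\chi$-CSE is a weak $\chi$-CSE. The first lemma compares the beliefs of different types, uniformly over strategies. Its second inequality is the dampened updating property of FLP. Put $D(\theta_i,\theta_i')=\max|\log f(\theta_i,\cdot)-\log f(\theta_i',\cdot)|$.

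\begin{lemma}\label{l:beliefs}
The following hold for the conjectures of totally mixed profiles, for their weak limits, and at plausible histories under any profile:
\begin{equation}\label{e:harnack}
\gamma_i(\cdot|h,\theta_i)\le \exp\bigl(2^{|h|}D(\theta_i,\theta_i')\bigr)\,\gamma_i(\cdot|h,\theta_i'),
\qquad \mu_i(\cdot|ha,\theta_i)\ge\chi\mu_i(\cdot|h,\theta_i).
\end{equation}
Also, $\mu_i(\cdot|ha,\theta_i)$ does not depend on $a_i$, and it equals $\mu_i(\cdot|h,\theta_i)$ if no other player has a choice at $h$.
\end{lemma}
\begin{proof} See Appendix \ref{a:A}. \end{proof}

\section{General Existence Results}\label{s:general}

\begin{proposition}\label{p:main}
Fix $\chi\in(0,1)$ and a prior $F$.
\begin{enumerate}
\item Every game with prior $F$ has a $\chi$-CSE if and only if $F$ is finite or simple.
\item Every game with prior $F$ has a weak $\chi$-CSE if and only if $F$ is purely atomic or simple.
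\item If every $F_i$ is atomless and $F$ is not simple, some two-stage game with $|A_i(h)|\le2$ has no weak $\chi$-CSE.
\end{enumerate}
\end{proposition}
\begin{proof}
Sufficiency follows from Propositions \ref{p:exact} and \ref{p:atomic}. Necessity and part 3 follow from Propositions \ref{p:cont} and \ref{p:count}.
\end{proof}

The positive results rest on one that holds for all priors. A \emph{distributional assessment} specifies a law $\rho_i\in\Delta(\Theta_i\times\mathcal T_i)$ for each player and, for each $i,h,\theta_i$, a belief over the other players' type--plan pairs. Payoffs are computed as before, with the pair $(\theta_j,\tau_j)$ treated as a type that plays $\tau_j$. Thus each player privately draws a plan, and opponents are cursed about the draw as well as the type. A totally mixed profile yields a distributional assessment by attaching to each type its plan.

A \emph{distributional $\chi$-CSE} is a weak limit of assessments obtained in this way, in which every $\rho_j$ and every belief is carried by pairs $(\theta_j,\tau_j)$ with $\tau_j$ optimal for $\theta_j$ at all histories. With finitely many types, this is again the concept of FLP.

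\begin{proposition}\label{p:dist}
Fix any game and any $\chi\in[0,1]$.
\begin{enumerate}
\item For each $\epsilon>0$ there is a continuous, totally mixed profile under which every type's plan is $\epsilon$-optimal at every history.
\item A distributional $\chi$-CSE exists.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{a:A}. \end{proof}

The private draw can be averaged out when all observers weight a player's types alike.

\begin{proposition}\label{p:exact}
Let $\chi\in[0,1]$. A $\chi$-CSE exists in each of the following cases:
\begin{enumerate}
\item the prior is finite;
\item $\chi\in\{0,1\}$, or the game has one stage;
\item types are independent and $n=2$;
\item types are independent and at most one informed player has a choice at each history.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{a:A}. \end{proof}

Case 4 includes all games with at most one informed player, such as discounted reputation games with a continuum of types. Case 2 shows that two stages are needed in part 3 of Proposition \ref{p:main}.

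\begin{proposition}\label{p:atomic}
If $\chi>0$ and the prior is purely atomic, a weak $\chi$-CSE exists.
\end{proposition}
\begin{proof} See Appendix \ref{a:A}. \end{proof}

\section{Games without an Equilibrium}\label{s:counter}

In this section $0<\chi<1$, the prior is not simple, and $\Theta_1$ is infinite. One player, $M$, acts as a \emph{monitor}. After relabeling there are two cases.
\begin{description}
\item[Case I:] $n=2$. Take $M=2$ and types $s_0,s_1\in\Theta_M$ with $F(\cdot|s_0)\ne F(\cdot|s_1)$.
\item[Case II:] $n\ge3$ and player 2 is informed. Take $M=3$ and any $s_0=s_1\in\Theta_M$. Further players never have a choice.
\end{description}

\subsection{Audits}

Both constructions use the monitor to convert beliefs into incentives. A \emph{test} consists of a monitor type $s$, a continuous function $g$ on $\Theta_{-M}$, a tolerance $\zeta>0$, and a continuous transfer $\kappa:\Theta_1\to[-1,1]$. Its \emph{reading} at $h$ is $\int g\,d\mu_M(\cdot|h,s)$.

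\begin{lemma}\label{l:audit}
Given a history $h$ and tests $m=1,2,\dots$, there is a continuation game after $h$, called an \emph{audit}, in which only the monitor moves and which has the following property. Take any $\chi$-CSE, or any weak $\chi$-CSE in which $h$ is plausible for players $1$ and $M$. Then the tests split into \emph{active} and \emph{inactive} ones so that:
\begin{enumerate}
\item[(i)] the reading of test $m$ exceeds $-\zeta_m$ if it is active, and is below $\zeta_m$ if it is inactive;
\item[(ii)] player 1 expects $\sum_m\pi_m(\theta_1)\kappa_m(\theta_1)$ from the audit, where $0<\pi_m\le2^{-m}$ if test $m$ is active and $\pi_m\equiv0$ otherwise;
\item[(iii)] $\pi_m(\theta_1)\le C_m\pi_m(\theta_1')$, where $C_m\ge1$ depends only on $f$ and $|h|+m$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{a:B}. \end{proof}

\subsection{Continuous Types}

\begin{proposition}\label{p:cont}
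If $F_1$ is not purely atomic, some game with prior $F$ and $|A_i(h)|\le2$ has no weak $\chi$-CSE. If $\Theta_M$ has no isolated points, the game can be chosen to have two stages.
\end{proposition}
\begin{proof} See Appendix \ref{a:B}. \end{proof}

To see the idea, let player 1 take two successive actions with probabilities $x(\theta_1)$ and $y(\theta_1)$. A cursed observer's belief then has density $(\chi+px)(\chi+qy)$, where $p$ and $q$ are normalizing constants. A prior that is not simple supplies two such expressions with different values of $p$. If audits hold the first one constant, the second becomes a nonlinear function of $x$. Further audits use this nonlinearity to force $x$ to alternate between high and low values along the orbits of a Bernoulli shift. No measurable function does that.

\subsection{Arbitrary Infinite Type Spaces}

For purely atomic priors the obstruction is different and lies off the path of play.

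\begin{proposition}\label{p:count}
Whenever $\Theta_1$ is infinite and $F$ is not simple, some game with prior $F$ has no $\chi$-CSE.
\end{proposition}
\begin{proof} See Appendix \ref{a:B}. \end{proof}

The game first forces beliefs to put an atom on a limit type $\theta^*$. A later move forces new weight onto $\theta^*$. Equilibrium would require the old weight and the new weight to behave differently, although they sit on the same type.

\section{Concluding Remarks}\label{s:end}

Table \ref{t:sum} summarizes the results.

\begin{table}[ht]
\centering
\caption{Does every game with the given prior have an equilibrium? ($0<\chi<1$)}\label{t:sum}
\begin{tabular}{lccc}
\toprule
Prior & $\chi$-CSE & Weak & Distributional\\
\midrule
Finite or simple & Yes & Yes & Yes\\
Any other purely atomic prior & No & Yes & Yes\\
All remaining priors & No & No & Yes\\
\bottomrule
\end{tabular}
\end{table}

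Proposition \ref{p:cont} applies to any extension of CSE that keeps behavioral strategies, the cursed Bayes' rule and sequential rationality. Proposition \ref{p:count} applies to Definition \ref{d:cse} and to any stronger consistency requirement. A general theory with continuous types must therefore restrict the games or relax the concept, and Proposition \ref{p:dist} offers two relaxations.

The counterexamples use specially designed payoffs, and I make no claim about generic ones. Private histories and priors without a continuous positive density are not treated. Finiteness of the action sets cannot simply be dropped: under complete information CSE reduces to subgame perfection, which can fail to exist with compact action sets \cite{HRR}.

\appendix

\section{Proofs for Sections \ref{s:model} and \ref{s:general}}\label{a:A}

\subsection*{Proof of Lemma \ref{l:beliefs}}

When $\bar\sigma(a_{-i}|h)>0$, rule \eqref{e:bayes} mixes the old belief, with weight $\chi$, and its Bayesian posterior given $a_{-i}$. This gives everything except the first inequality.

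Suppose the beliefs of two types at $h$ are within a factor $K$ of each other. Then so are their conjectures and their average strategies. Their posteriors, and hence their new beliefs, are within a factor $K^2$. Induction from $K=e^D$ gives the inequality. Finally, equalities and inequalities between measures survive weak limits. $\blacksquare$

\subsection*{A Lemma on Continuation Values}

A \emph{conjecture system} is any family of laws $\gamma_i(\cdot|h,\theta_i)\in\Delta(\Theta_{-i}\times A_{-i}(h))$ that, together with its marginals, satisfies \eqref{e:bayes} and \eqref{e:harnack}. It need not come from a strategy profile.

Fix $i$ and $\theta_i$. Let $\mathrm{osc}_t$ be the largest difference $|u_i(z,\theta)-u_i(z',\theta)|$ over all $\theta$ and all $z,z'$ that agree for $t$ stages. By uniform continuity, $\mathrm{osc}_t\to0$. For each history $h'$ fix an extension $z_{h'}\in Z$. Let $P_\tau(h'|h)$ be the product of the factors $\tau(a_i|\cdot)\bar\sigma(a_{-i}|\cdot)$ from $h$ to $h'$, and put
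\[
U^t(\tau|h)=\sum_{|h'|=t}P_\tau(h'|h)\int u_i(z_{h'},\theta)\,\mu(d\theta_{-i}|h'),
\]
where the sum is over extensions of $h$. Summing \eqref{e:bayes} over $a_{-i}$ shows that beliefs form a martingale under $P_\tau$. So $U^t$ converges to a limit $U$, with $|U-U^t|\le\mathrm{osc}_t$.

For an assessment, the right side of \eqref{e:bayes} is $\sigma^\chi(a_{-i}|h,\cdot)\mu(\cdot|h)$. By induction, $P_\tau(h'|h)\mu(\cdot|h')$ is then the perceived joint law of history and types, so $U$ is the payoff of Section \ref{s:model}. The same holds for limits of distributional assessments of totally mixed profiles, where \eqref{e:bayes} holds on type--plan pairs.

Let $Q_i(a_i|h,\theta_i)$ be the supremum of $U$ over plans that choose $a_i$ at $h$. Let $V_i=\max_{a_i}Q_i$, and define the one-stage loss
\[
\ell_{i,h}(\theta_i,\tau)=\sum_{a_i}\tau(a_i|h)\bigl[V_i(h,\theta_i)-Q_i(a_i|h,\theta_i)\bigr].
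\]

\begin{lemma}\label{l:values}
(a) Let $\epsilon\ge0$. If $\ell_{i,h}(\theta_i,\tau)\le\epsilon2^{-|h|-1}$ for all $h$, then $\tau$ is $\epsilon$-optimal for $\theta_i$ at every history.

(b) For fixed $i,h,a_i$, the functions $Q_i(a_i|h,\cdot)$ are equicontinuous over all conjecture systems. If conjecture systems converge weakly at every history and type, these functions converge uniformly to those of the limit.
\end{lemma}
\begin{proof}
(a) Plans after different histories can be chosen separately, so $Q(a_i|h)=\sum_{a_{-i}}\bar\sigma(a_{-i}|h)V(ha)$. Hence $V-U$ at $h$ equals $\ell_{i,h}$ plus the expectation of $V-U$ one stage later. Iterate, and use $V-U\le2\,\mathrm{osc}_t$ at histories of length $t$.

(b) $U^t$ is a polynomial in finitely many numbers $\bar\sigma(a_{-i}|h')$ and $\int u_i(z_{h'},\cdot)\,d\mu(\cdot|h')$, with coefficients bounded uniformly in $\tau$. These numbers are equicontinuous in $\theta_i$ by \eqref{e:harnack}, and they are continuous under weak convergence. Both properties pass to suprema over $\tau$ and then to the uniform limit in $t$. Pointwise convergence of equicontinuous functions on $\Theta_i$ is uniform.
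\end{proof}

\subsection*{Proof of Proposition \ref{p:dist}}

\noindent\textbf{Step 1: Approximate equilibria.}
Put $\lambda_{i,h}=2^{|h|+1}|A_i(h)|/\epsilon$. Let $\mathcal S$ be the set of profiles whose coordinates $\sigma_i(a_i|h,\cdot)$ are continuous and at least $e^{-2\lambda_{i,h}\|u_i\|_\infty}/|A_i(h)|$. It is a closed convex subset of a countable product of spaces $C(\Theta_i)$. Map $\sigma\in\mathcal S$ to the profile with probabilities proportional to $\exp(\lambda_{i,h}Q_i(a_i|h,\theta_i))$, where $Q$ is computed from the conjectures of $\sigma$.

The image lies in $\mathcal S$. At each history $\bar\sigma$ is bounded away from zero on $\mathcal S$, so conjectures depend continuously on $\sigma$. By Lemma \ref{l:values}(b) the map is continuous, and by the Arzel\`a--Ascoli theorem its image is relatively compact. The Schauder--Tychonoff theorem gives a fixed point. Since $xe^{-\lambda x}\le1/\lambda$, its one-stage losses are at most $|A_i(h)|/\lambda_{i,h}=\epsilon2^{-|h|-1}$. Lemma \ref{l:values}(a) gives part 1.

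\medskip\noindent\textbf{Step 2: The limit.}
Let $\sigma^k$ be such a fixed point for $\epsilon=1/k$. Pass to a subsequence along which the following converge: the plans $\sigma^k_j(\theta_j)$ at every atom, the laws $\rho^k_j$, and the beliefs over type--plan pairs at every history for a countable dense set of types. By \eqref{e:harnack}, the beliefs then converge for all types. Action probabilities are continuous functions of the plan, so the conjectures converge to a conjecture system $\gamma$.

Let $\ell_{j,h}$ now denote the losses under $\gamma$. They are continuous and nonnegative, and Lemma \ref{l:values}(b) gives
\begin{equation}\label{e:loss}
\sup_{\theta_j}\ell_{j,h}\bigl(\theta_j,\sigma_j^k(\theta_j)\bigr)\to0 .
\end{equation}
So every limit measure is carried by pairs with $\ell_{j,h}=0$ for all $h$. Lemma \ref{l:values}(a) gives part 2. $\blacksquare$

\subsection*{Proof of Proposition \ref{p:exact}}

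Keep $\sigma^k$ and $\gamma$ from the preceding proof. In case 1, $\sigma^k$ converges at every type, and the limit assessment is a $\chi$-CSE by \eqref{e:loss}.

In the other cases, take a totally mixed profile and a history $h$ at which someone has a choice. There are laws $\lambda_j^h\in\Delta(\Theta_j)$, common to all observers, with
\begin{equation}\label{e:product}
\mu_i(d\theta_{-i}|h,\theta_i)\ \propto\ f(\theta)\prod_{j\ne i}\lambda_j^h(d\theta_j).
\end{equation}
For $\chi=1$, or at the first stage, take $\lambda_j^h=F_j$. For $\chi=0$, weight $F_j$ by the probability of $j$'s past actions. In cases 3 and 4 we have $f\equiv1$, and each observer sees at most one informed opponent choose at a time. So \eqref{e:product} holds by induction with
\[
\lambda_j^{ha}=\left[\chi+(1-\chi)\frac{\sigma_j(a_j|h,\cdot)}{\int\sigma_j(a_j|h,\cdot)\,d\lambda_j^h}\right]\lambda_j^h .
\]

Along a further subsequence, each law $\lambda_j^{h,k}(d\theta_j)\sigma_j^k(a_j|h,\theta_j)$ converges weakly. Disintegrate the limit as $\lambda_j^h(d\theta_j)\sigma_j(a_j|h,\theta_j)$. By \eqref{e:loss}, $\sigma_j(\cdot|h,\theta_j)$ uses only maximizers of $Q_j$ outside a $\lambda_j^h$-null Borel set. On that set, replace it by the first maximizer in a fixed ordering of the actions. At isolated types use $\lim_k\sigma_j^k(\cdot|h,\theta_j)$. This limit also uses only maximizers, and it agrees with the disintegration whenever the type has positive $\lambda_j^h$-mass.

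Since $f$ is continuous and positive, taking limits in \eqref{e:product} and in the corresponding conjectures gives $\gamma_i=\mu_i\,\sigma_{-i}$. This identity is trivial where nobody has a choice. Thus $(\mu,\sigma)$ is $\chi$-consistent, and it is a $\chi$-CSE by Lemma \ref{l:values}(a). $\blacksquare$

\subsection*{Proof of Proposition \ref{p:atomic}}

Let $\sigma_j=\lim_k\sigma_j^k$ at the atoms, and let $\sigma_j$ be constant elsewhere. Consider the histories that are plausible for $i$ under $\sigma$. By induction and dominated convergence in \eqref{e:bayes}, the conjectures of $\sigma^k$ converge there in total variation to those of $\sigma$. The latter therefore agree with $\gamma$ at these histories, and so do the payoffs. By \eqref{e:loss} and Lemma \ref{l:values}(a), every atom's plan is optimal there. $\blacksquare$

\section{Proofs for Section \ref{s:counter}}\label{a:B}

For an open set $O$, let $O'$ be the complement of its closure, and let $d_O$ be the distance to the complement of $O$. Thus $d_O$ is continuous and is positive exactly on $O$. Payoffs from different stages are added, and unspecified payoffs are zero.

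\subsection*{Proof of Lemma \ref{l:audit}}

Let $s^m$ be the type of test $m$, and put $G_m(s)=\int g_m\,d\mu_M(\cdot|h,s)$. By \eqref{e:harnack} there is an open set $N_m\ni s^m$, independent of the equilibrium, on which $|G_m-G_m(s^m)|<\zeta_m$. Choose a continuous $b_m\ge0$ on $\Theta_M$ that vanishes near $s^m$ and exceeds $\|g_m\|_\infty$ outside $N_m$.

In round $m$ of the audit the monitor calls or passes. A call pays player 1 the amount $2^{-m}\kappa_m$. It pays the monitor a positive multiple of $g_m-b_m$, scaled to have absolute value at most $2^{-m}$. Total payoffs are continuous. The monitor's belief does not change during the audit, so an optimizing type calls if $G_m>b_m$ and passes if $G_m<b_m$.

Let $\pi_m(\theta_1)$ be $2^{-m}$ times player 1's perceived probability of a call in round $m$. That probability is a sum of products of $m$ values of $\bar\sigma$, so \eqref{e:harnack} gives (iii). Declare the test active if $\pi_m>0$. Then (ii) holds.

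If the test is active, some optimizing type $s$ calls. (In the weak case, player 1's beliefs ignore null sets of types.) Then $G_m(s)\ge b_m(s)\ge0$ and $s\in N_m$, so the reading exceeds $-\zeta_m$. If the reading is at least $\zeta_m$, all optimizing types near $s^m$ call, whatever happened in earlier rounds. By dampened updating, player 1 gives these types positive probability, so the test is active. $\blacksquare$

\subsection*{Proof of Proposition \ref{p:cont}}

\noindent\textbf{Step 1: The game.}
Call an open subset of $\Theta_1$ \emph{admissible} if its boundary is $F_1$-null. Balls with a given center are admissible for all but countably many radii, and the sets with null boundary form an algebra that generates the Borel sets. So there is an admissible $E$ with $0<F_1(E)<1$ and, in Case I, $F(E|s_0)\ne F(E|s_1)$.

Let $F_1^c$ be the atomless part of $F_1$. Replacing $E$ by $E'$ if necessary, assume $F_1^c(E)>0$. Choose three points of $E\cap\operatorname{supp}F_1^c$ that are not atoms of $F_1$. Around them take admissible balls $B_0,B_1,B_2\subset E$ with disjoint closures. Each ball has positive $F_1^c$-mass, and its $F_1$-mass can be made arbitrarily small. The radius of $B_0$ is fixed in Step 2. Those of $B_1$ and $B_2$ are fixed last.

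At stage 1, player 1 chooses $L$ or $R$. After $L$ he chooses $l$ or $r$. His base payoffs are
\[
R:\ d_{E'}-d_{E\cap(B_1\cup B_2)'},\qquad
(L,l):\ -d_{(B_0\cup B_1\cup B_2)'},\qquad
(L,r):\ -d_{B_0}-d_{B_1}.
\]
Audits follow $R$ and $(L,l)$. Each transfer will have the form $\pm d_I/2$, with $I$ an open subset of $B_1$ or of $B_2$.

In Case II, player 2 also moves at stage 1. The action $\Down$ ends the game with zero payoffs. The action $\Up$ lets it proceed as above and pays him $w(\theta_2)$. Here $w$ is continuous, takes both signs, and vanishes only on an $F_2$-null set; a suitable constant minus the distance to a point will do. Put $z=\mathbf 1\{w>0\}$ in Case II and $z=1$ in Case I.

Suppose there is a weak $\chi$-CSE. Let $x(\theta_1)$ and $y(\theta_1)$ be the probabilities of $L$ and $l$. Statements about types below hold almost everywhere. Transfers vanish outside $B_1\cup B_2$, so there $x=\mathbf 1_E$ and $y=\mathbf 1_{B_0}$. On $B_1$ they total at most $d_{B_1}/2$ in absolute value, so $y=1$. In particular, both audits begin at histories plausible for players 1 and $M$, and Lemma \ref{l:audit} applies.

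\medskip\noindent\textbf{Step 2: What tests can read.}
By \eqref{e:bayes}, the density of monitor type $s$'s belief with respect to $F(\cdot|s)$ is $(\chi+pxz)(\chi+qy)$ after $(L,l)$, and $\chi+p'(1-x)z$ after $R$. Here
\[
p=\frac{1-\chi}{\int xz\,dF(\cdot|s)},\quad
q=\frac{1-\chi}{\int(\chi+pxz)y\,dF(\cdot|s)},\quad
p'=\frac{1-\chi}{\int(1-x)z\,dF(\cdot|s)}.
\]
Behavior on $B_0$ and $E'$ bounds these numbers uniformly over equilibria.

Define three functions of $\theta_1$, called \emph{views}. In Case I, $v_j$ is the first density at $s=s_j$ for $j=0,1$, and $v_R$ is the second density at $s_0$. In Case II, $v_0$ and $v_R$ are the two densities at $s_0$ with $z=1$. The view $v_1=(\chi+px/2)(\chi+qy)$ is then the average of the first density over $z=0$ and $z=1$.

Let $v$ be a view, $s_j$ its monitor type, and $\varphi\in L^1(F_1)$. Then $\int\varphi v\,dF_1$ is the integral of $\varphi(\theta_1)\beta/f(s_j,\cdot)$ against the corresponding belief. In Case I, $\beta=1$. In Case II, $\beta=z/\int z\,dF_2$ for $v_0$ and $v_R$, and for $v_1$ it is the average of this function and $(1-z)/\int(1-z)\,dF_2$. The belief densities are uniformly bounded, and continuous functions are dense in $L^1(F_{-M})$. Hence \emph{any quantity $\mathrm{const}+\int\varphi v\,dF_1$ is the reading of a test up to any prescribed error, uniformly over equilibria.}

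As $B_1$ and $B_2$ shrink, $p,q,p'$ converge, uniformly over equilibria, to their values at $x=\mathbf 1_E$, $y=\mathbf 1_{B_0}$. So there are positive constants $p_0,p_1,q_0,q_1,p_R$ such that, for any $\eta>0$, small enough $B_1$ and $B_2$ give
\begin{equation}\label{e:views}
|v_j-(\chi+p_jx)(\chi+q_jy)|\le\eta,\qquad |v_R-\chi-p_R(1-x)|\le\eta .
\end{equation}
We have $p_0\ne p_1$, by the choice of $E$ in Case I and because $p_1=p_0/2$ in Case II. As $B_0$ shrinks, $q_0\to\infty$ while $p_0$ stays fixed. Fix $B_0$ so that $q_0>p_0$. Constants in $O(\eta)$ below do not depend on $B_1$, $B_2$ or the equilibrium.

\medskip\noindent\textbf{Step 3: Enforcing an equation.}
Let $O$ be $B_1$ or $B_2$, let $v$ be a view, and let $\delta>0$. Consider a function on $O$ given by a finite sum
\[
e(\theta_1)=a_0(\theta_1)+\sum_ka_k(\theta_1)\,v(T_k\theta_1).
\]
Here the $a_k$ are fixed bounded Borel functions, and the $T_k$ are fixed Borel maps under which null sets have null preimages. By the Radon--Nikodym theorem, each $\int_Ie\,dF_1$ has the form treated in Step 2.

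Let $O_1,O_2,\dots$ be a base of admissible balls. The \emph{cells of level $m$} are the nonempty intersections of $O$ with one of $O_i,O_i'$ for each $i\le m$. Any two cells are nested or disjoint. Up to null sets, the cells of each level partition $O$, and together the cells generate its Borel sets.

For each cell $I$ introduce two tests $(I,+)$ and $(I,-)$, with tolerance $\delta F_1(I)/2$. Choose their readings within $\delta F_1(I)/2$ of $\pm\int_Ie\,dF_1-2\delta F_1(I)$. Then
\begin{equation}\label{e:cells}
(I,\pm)\text{ active}\Rightarrow\pm\!\int_Ie\,dF_1>\delta F_1(I),\qquad
(I,\pm)\text{ inactive}\Rightarrow\pm\!\int_Ie\,dF_1<3\delta F_1(I).
\end{equation}
Suppose that the transfers ensure the following.
\begin{quote}
$(*)$ For almost every $\theta_1$: if at least one active test of this family has $\theta_1$ in its cell, and all such tests have the same sign $\pm$, then $\pm e(\theta_1)\le\delta$.
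\end{quote}
\emph{Then no test of the family is active, and $|e|\le3\delta$ almost everywhere on $O$.}

To prove this, take an active test of lowest level, say $(I,+)$; the other sign is symmetric. Let $J$ range over the maximal cells inside $I$ for which $(J,-)$ is active. These cells are disjoint, and each has $\int_Je\,dF_1<0$. On the rest of $I$, condition $(*)$ gives $e\le\delta$. So $\int_Ie\,dF_1\le\delta F_1(I)$, contradicting \eqref{e:cells}. Thus all the tests are inactive, and all cell averages of $e$ lie in $[-3\delta,3\delta]$. Martingale convergence gives the bound on $e$.

\medskip\noindent\textbf{Step 4: Three families of tests.}
Put $c=\chi(\chi+p_0)$. Define $Y(\xi)$ by $(\chi+p_0\xi)(\chi+q_0Y(\xi))=c$, and let
\[
\psi(\xi)=(\chi+p_1\xi)(\chi+q_1Y(\xi))
=(\text{affine in }\xi)+\frac{c\chi(q_1/q_0)(1-p_1/p_0)}{\chi+p_0\xi}.
\]
Since $p_0\ne p_1$, there is $x_0\in(0,1)$ at which $\psi$ and all its derivatives are nonzero. The functions $\xi\mapsto\psi(x_0+t\xi)$, for $0\le t\le1-x_0$, span a dense subspace of $C[0,1]$. Indeed, as in \cite{LLPS}, their $j$th difference quotients at $t=0$ converge uniformly to $\psi^{(j)}(x_0)\xi^j$, and polynomials are dense.

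Let $\Phi_0,\Phi_1:[0,1]\to[0,1]$ be continuous, with $\Phi_0=1$ on $[0,0.3]$, $\Phi_0=0$ on $[0.4,1]$, $\Phi_1=1$ on $[0,0.6]$, and $\Phi_1=0$ on $[0.7,1]$. Choose $t_1,\dots,t_K\in[0,1-x_0]$ and coefficients $c_{b,k}$ with
\[
\Bigl|\sum_{k=1}^Kc_{b,k}\,\psi(x_0+t_k\xi)-\Phi_b(\xi)\Bigr|\le\frac1{100}\qquad(b=0,1;\ 0\le\xi\le1).
\]
These choices precede that of $\eta$.

Let $\Omega=\{0,1\}^{\mathbb N}$ carry the fair-coin measure, and let $S$ be the shift that deletes $\omega_1$. All atomless standard Borel probability spaces are isomorphic \cite[Theorem 17.41]{Kechris}. So, after normalizing $F_1^c$, we may identify the non-atoms of $B_1$ with $\Omega$, and those of $B_2$ with $\Omega\times\{1,\dots,K\}$.

\emph{First family.} On $B_2$ take $e=v_0-c$ and $\delta=\eta$. The tests follow $(L,l)$, and $(I,\pm)$ has transfer $\mp d_I/2$. A type covered only by active $+$ tests has $y=0$, so $e\le\eta$ by \eqref{e:views}. A type covered only by active $-$ tests has $y=1$, so $e\ge-\eta$ because $q_0>p_0$. Thus $(*)$ holds. The family is inactive and $v_0=c+O(\eta)$. Therefore $y=Y(x)+O(\eta)$, and
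\begin{equation}\label{e:one}
v_1=\psi(x)+O(\eta)\quad\text{on }B_2.
\end{equation}

\emph{Second family.} Put $\hat x=1-(v_R-\chi)/p_R$, so that $|\hat x-x|\le\eta/p_R$. On $B_2$ take $\delta=2\eta/p_R$ and
\[
e(\omega,k)=\hat x(\omega,k)-x_0-t_k\hat x(\omega),
\]
with $e=\hat x$ at atoms. The tests follow $R$, and $(I,\pm)$ has transfer $\pm d_I/2$. Since the first family is inactive, $L$ is worth zero on $B_2$. So $+$ tests alone force $x=0$, and $-$ tests alone force $x=1$. As $x_0+t_kx(\omega)\in[0,1]$, condition $(*)$ holds. Hence
\begin{equation}\label{e:two}
x(\omega,k)=x_0+t_kx(\omega)+O(\eta).
\end{equation}

\emph{Third family.} Put $\check x=\bigl(v_1/(\chi+q_1)-\chi\bigr)/p_1$. On $B_1$ we have $y=1$, so $\check x=x+O(\eta)$. On $B_1$ take $\delta=1/50$ and
\[
e(\omega)=\check x(\omega)-\sum_kc_{\omega_1,k}\,v_1(S\omega,k),
\]
with $e=\check x$ at atoms. The tests follow $(L,l)$, and $(I,\pm)$ has transfer $\mp d_I/2$. These transfers vanish on $B_2$, so they do not disturb the first two families. By \eqref{e:one} and \eqref{e:two}, for small $\eta$ the value $e(\omega)$ is within $1/50$ of $x(\omega)-\Phi_{\omega_1}(x(S\omega))$. On $B_1$ the action $R$ is worth zero. So again $+$ tests alone force $x=0$ and $-$ tests alone force $x=1$, and $(*)$ holds. We conclude that
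\begin{equation}\label{e:shift}
\bigl|x(\omega)-\Phi_{\omega_1}(x(S\omega))\bigr|\le\tfrac4{50}\quad\text{for almost every }\omega.
\end{equation}

\medskip\noindent\textbf{Step 5: The contradiction.}
Let $\Lambda_-=\{\omega:x(\omega)\le1/4\}$ and $\Lambda_+=\{\omega:x(\omega)\ge3/4\}$. By \eqref{e:shift}, $S^{-1}\Lambda_-\subset\Lambda_+$ and $S^{-1}\Lambda_+\subset\Lambda_-$ up to null sets. Since $S$ preserves measure, the two sets have equal measure and both inclusions are equalities. Each set is thus invariant under the ergodic map $S^2$ and has measure zero or one. Being disjoint, both are null.

On the other hand, for every $\xi$ at least one of $\Phi_0(\xi),\Phi_1(\xi)$ lies in $\{0,1\}$. Since $\omega_1$ is independent of $S\omega$, \eqref{e:shift} gives $\Lambda_-\cup\Lambda_+$ measure at least $1/2$. This is a contradiction.

\medskip\noindent\textbf{Step 6: Two stages.}
Suppose $\Theta_M$ has no isolated points. Enumerate all the tests by $m$, and let $N_m$ and $G_m$ be as in the proof of Lemma \ref{l:audit}. Choose disjoint open balls $W_m\subset N_m$ in turn, each with closure avoiding $s_0$ and $s_1$.

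Replace the audits by a single call-or-pass decision at stage 2. After $L$, it is made simultaneously with player 1's choice. For $h\in\{R,(L,l)\}$, sum over the tests that follow $h$ to define
\[
g^h=\sum_m2^{-m}d_{W_m}(\theta_M)\frac{g_m}{1+\|g_m\|_\infty},\qquad
\kappa^h=\sum_m2^{-m}d_{W_m}(\theta_M)\,\kappa_m(\theta_1).
\]
Player 1's belief $\mu_1$ at stage 2 is determined by the prior and, in Case II, by player 2's dominant action. So $\bar\kappa^h(\theta_1)=\int\kappa^hd\mu_1$ is a known continuous function. If the monitor calls and $h$ occurs, she receives $g^h$ and player 1 receives $(\kappa^h-\chi\bar\kappa^h)/(1-\chi)$. This payment inverts the virtual-game transformation of \cite{ER}. Indeed, if $b(\theta_M)$ is the probability of a call and $\bar b=\int b\,d\mu_1$, then
\[
\int\bigl(\chi\bar b+(1-\chi)b\bigr)\frac{\kappa^h-\chi\bar\kappa^h}{1-\chi}\,d\mu_1=\int b\,\kappa^h\,d\mu_1 .
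\]
So Lemma \ref{l:audit}(ii) holds with $\pi_m=2^{-m}\int b\,d_{W_m}\,d\mu_1$. A type $s\in W_m$ values a call at a positive multiple of $G_m(s)$. If test $m$ is active, some optimizing type in $W_m$ calls, and otherwise some such type passes. This gives Lemma \ref{l:audit}(i). Steps 1--5 use only these two properties. $\blacksquare$

\subsection*{Proof of Proposition \ref{p:count}}

Let $\theta^*$ be a non-isolated point of $\Theta_1$, and let $d(\theta_1)$ be the distance to it. Choose radii $r_k\downarrow0$ and points $\theta^k$ with $0<d(\theta^k)<r_k$, for $k\ge0$. Let $\beta_k:\Theta_1\to[0,1]$ be continuous, equal to one at $\theta^k$, and zero at $\theta^*$ and on $\{d\ge r_k\}$. Put $\varphi_0=1$, and for $k\ge1$ put $\varphi_k=\min\{1,(d/r_k-1)^+\}$. The functions $\varphi_1,\varphi_2,\dots$ increase to the indicator of $\{\theta_1\ne\theta^*\}$. For a belief $\nu$, write $\nu(\theta^*)$ for the probability that $\theta_1=\theta^*$.

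\medskip\noindent\textbf{Step 1: Entry stages.}
At an \emph{entry stage}, player 1 either chooses $\In$ or ends the game. Say that \emph{entry occurs} if a set of types of positive $F_1$-measure chooses $\In$ with positive probability. Suppose that in a $\chi$-CSE the gain from $\In$ is
\begin{equation}\label{e:gain}
\sum_{k\ge0}\pi_k(\theta_1)\bigl(\beta_k(\theta_1)-c_k\varphi_k(\theta_1)\bigr),\qquad c_k=2^{-k-2}C_k^{-2},
\end{equation}
where $0\le\pi_k\le2^{-k}$ and $\pi_k(\theta_1)\le C_k\pi_k(\theta_1')$. As before, test $k$ is active if $\pi_k>0$. Suppose also that, if entry occurs,
\begin{itemize}
\item test $0$ is inactive when $\theta^*$ stays out, and
\item test $k\ge1$ is inactive when all types with $\varphi_k>0$ stay out.
\end{itemize}
\emph{Then no test is active.}

Otherwise let $k$ maximize $\pi_k(\theta^*)/C_k$, with maximum $\Pi>0$. Then $\pi_k(\theta^k)\ge\Pi$, and $\pi_j\le C_j^2\Pi$ for all $j$. So the gain at $\theta^k$ is at least $\Pi/2$. The gain is continuous by Lemma \ref{l:values}(b), so entry occurs. Now let $j$ be the smallest active index. If $j=0$, the gain at $\theta^*$ is negative. If $j\ge1$, the gain is negative wherever $\varphi_j>0$. Either way test $j$ is inactive, a contradiction.

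\medskip\noindent\textbf{Step 2: The game.}
At a \emph{gate}, the monitor alone chooses whether to exit or continue. Continuing carries a cost larger than anything she can gain later. So every type exits, and player 1's earlier incentives do not depend on what follows continuation. Sequential rationality still applies after continuation, and the monitor's beliefs are unchanged by Lemma \ref{l:beliefs}.

Let $P_j=\chi F(\cdot|s_j)+(1-\chi)F(\cdot|s_j,\theta_1=\theta^*)$, where the conditional law is defined by the density $f$. The game has four parts.
\begin{enumerate}
\item[(a)] An entry stage. After $\In$ comes a gate. Exit leads to an audit, and continuation leads to the next part.
\item[(b)] This part is present only in Case I with $P_0(\theta^*)=P_1(\theta^*)$. Choose an open $E\ni\theta^*$ with $F_1$-null boundary and $F(E|s_0)\ne F(E|s_1)$. It exists by the argument in Step 1 of the preceding proof, applied to boundaries that are null for $F_1+\delta_{\theta^*}$. Player 1 chooses $R$, which ends the game, or $L$, which pays him $d_E-d_{E'}$. After $L$ comes a gate, at which exit ends the game.
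\item[(c)] A second entry stage. Simultaneously, player 2 chooses $\Up$ or $\Down$, and $\Up$ pays him $w(\theta_2)$. The function $w$ is continuous and takes values above $10$ and below $-10$. An audit follows $(\In,\Down)$.
\item[(d)] After $(\In,\Up)$, player 1 chooses $l$ or $r$, and $r$ costs him $d(\theta_1)$. Simultaneously, the monitor calls any subset of three tests, labeled $+$, $-$ and $0$. Each call changes her payoff by at most one.
\end{enumerate}
In both audits, test $k\ge1$ has transfer $\beta_k-c_k\varphi_k$. In (d), a call of test $0$ pays player 1 the amount $\beta_0-c_0$, whatever he chooses. The $C_k$ are fixed in advance. By \eqref{e:harnack} they can be taken large enough to cover the perceived probability of $\Up$ or $\Down$ as well as that of the call.

Put $\bar P_j=\chi P_j+(1-\chi)P_j(\cdot|E)$ if (b) is present, and $\bar P_j=P_j$ otherwise. In Case I this ensures $\bar P_0(\theta^*)\ne\bar P_1(\theta^*)$.

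All tests have tolerance $\epsilon$, which is chosen small at the end. Constants in $O(\cdot)$ do not depend on $\epsilon$, on $k$, or on the equilibrium. Suppose there is a $\chi$-CSE. By the choice of $w$, each of $\Up$ and $\Down$ is chosen by a nonempty open set of types.

\medskip\noindent\textbf{Step 3: Beliefs after entry.}
By \eqref{e:harnack}, the monitor's belief after $\In$ is $\chi\mu+(1-\chi)\nu$, where $\mu$ is her previous belief and $\nu$ is a probability measure. If entry occurs, $\nu$ is the Bayesian posterior, and it vanishes on the types that stay out. Whether or not entry occurs, there is a constant $K$, depending only on $f$, such that:
\begin{enumerate}
\item[(B1)] In (a), if $\nu(\theta^*)>0$, then the law of $\nu$ given $\theta_1=\theta^*$ is $F(\cdot|s,\theta_1=\theta^*)$, where $s$ is the monitor's type.
\item[(B2)] At each entry stage, the $\theta_1$-marginals of $\nu$ for different monitor types, and for different actions of player 2, are within a factor $K$ of each other.
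\item[(B3)] In Case II, after $(\In,\Up)$, the $\theta_2$-marginal of $\nu$ is at most $K$ times the law of $\theta_2$ given $\Up$ under the monitor's conjecture at (c). In particular, $\nu\{w<0\}=0$.
\end{enumerate}
To see this, take a totally mixed profile. Before (c) is played, only player 1 and the monitor have moved. So her belief has the form $f(\theta)\lambda(d\theta_1)\prod_{j\ne1,M}F_j(d\theta_j)$ for some measure $\lambda$. The posterior $\nu$ is obtained by multiplying by $\sigma_1(\In|\theta_1)$, and at (c) in Case II also by $\sigma_2(a_2|\theta_2)$, and then normalizing. In (a) it has the same form, which gives (B1). Since $f$ is bounded above and away from zero, this description and \eqref{e:harnack} give (B2) and the inequality in (B3). The form of the belief and these inequalities survive weak limits. For (B3), note that $\Up$ has positive probability in the limit.

\medskip\noindent\textbf{Step 4: Creating an atom.}
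In the first audit, let test $k$ have type $s_0$ and reading $\int\varphi_k\,d\nu-\epsilon$. This is possible because the previous belief is the known $F(\cdot|s_0)$. If $\int\varphi_k\,d\nu=0$, the test is inactive. So Step 1 applies with $\pi_0=0$, and all the tests are inactive. Thus $\int\varphi_k\,d\nu<2\epsilon$ for all $k\geq1$, and $\nu(\theta^*)\ge1-2\epsilon$.

By (B1) and (B2), the belief of $s_j$ after $\In$ is within $O(\epsilon)$ of $P_j$ in total variation. In (b), types in $E$ choose $L$ and types in $E'$ choose $R$. Hence the belief of $s_j$ at the start of (c) is within $O(\epsilon)$ of $\bar P_j$.

\medskip\noindent\textbf{Step 5: Detecting new weight on the atom.}
Let $\mu^j$ be the belief of $s_j$ at (d), and let $\nu^j$ be the corresponding measure from Step 3. Put $w_1=1$. Put $w_0=1$ in Case I and $w_0=\max\{-w,0\}$ in Case II. For $j=0,1$ define
\[
m_j=\int_{\theta_1=\theta^*}w_j\,d\bar P_j>0,\qquad
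b_j=\int_{\theta_1=\theta^*}w_j\,d\mu^j,\qquad
a_j=\int w_j\,\sigma_1(r|\theta_1)\,d\mu^j .
\]
By Step 4 and (B3),
\begin{equation}\label{e:b}
b_j=\chi m_j+(1-\chi)e_j\,\nu^j(\theta^*)+O(\epsilon),
\end{equation}
where $(e_0,e_1)=(1,1)$ in Case I and $(0,1)$ in Case II. In neither case is $(e_0,e_1)$ proportional to $(m_0,m_1)$. So the two ratios
\[
\varrho_0=\frac{m_1}{m_0},\qquad \varrho_1=\frac{\chi m_1+(1-\chi)e_1}{\chi m_0+(1-\chi)e_0}
\]
are different.

The three tests in (d) are built like a single round of an audit. The only difference is that $g$ may also depend on player 1's simultaneous action, and the reading is its perceived expectation. The proof of Lemma \ref{l:audit}(i) is unchanged, because \eqref{e:harnack} holds for conjectures.

If $w_j=1$, then $a_j$ is the perceived probability of $r$ and can be read exactly. In Case II, the perceived expectation of $\mathbf 1_r\cdot(w_0-\chi^2\int w_0\,d\bar P_0)$ is
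\[
(1-\chi)a_0+\chi a_1\Bigl(\int w_0\,d\mu^0-\chi\int w_0\,d\bar P_0\Bigr)=(1-\chi)a_0+O(\epsilon),
\]
again by Step 4 and (B3). So $a_0$ can be read up to $O(\epsilon)$ in both cases.

Put $\alpha=\chi m_0/2$. Give test $+$ the reading $\alpha-\sqrt\epsilon-a_0+O(\epsilon)$, and let a call of it pay player 1 one unit if he plays $r$. Give test $-$ the reading $a_0-\alpha-\sqrt\epsilon+O(\epsilon)$, and let a call of it charge him one unit if he plays $r$. For small $\epsilon$, test $+$ can be active only if $a_0<\alpha$, and test $-$ only if $a_0>\alpha$. So at most one of them is active.

If test $+$ were active, $\theta^*$ would play $r$, giving $a_0\ge b_0>\alpha$. If test $-$ were active, nobody would play $r$, giving $a_0=0$. Thus both are inactive, and $a_0=\alpha+O(\sqrt\epsilon)$. Every type other than $\theta^*$ then strictly prefers $l$. Therefore $a_j=\sigma_1(r|\theta^*)\,b_j$, and
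\[
a_1=\alpha\,b_1/b_0+O(\sqrt\epsilon).
\]

Give test $0$ the type $s_1$ and the reading $(\varrho_1-\varrho_0)\bigl(a_1-\alpha(\varrho_0+\varrho_1)/2\bigr)$. By \eqref{e:b}, for small $\epsilon$ this test is inactive if $\nu^0(\theta^*)=\nu^1(\theta^*)=0$. It is active if both masses are $1-O(\sqrt\epsilon)$.

\medskip\noindent\textbf{Step 6: The contradiction.}
Let $\nu'$ be the measure from Step 3 for type $s_0$ after $(\In,\Down)$. By Step 4 the previous belief is known up to $O(\epsilon)$. So test $k\ge1$ of the second audit can be given the reading $\int\varphi_k\,d\nu'-\sqrt\epsilon+O(\epsilon)$. For small $\epsilon$ it is inactive when $\int\varphi_k\,d\nu'=0$.

Since tests $+$ and $-$ are inactive, part (d) is worth to player 1 only the transfer of test $0$. He gives both $\Up$ and $\Down$ positive probability. His gain from $\In$ at (c) therefore has the form \eqref{e:gain}. The two hypotheses of Step 1 hold by Step 3, Step 5 and the preceding paragraph. So no test $k\ge0$ is active.

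Inactivity of the tests $k\ge1$ gives $\nu'(\theta^*)\ge1-O(\sqrt\epsilon)$. By (B2), the same bound holds for $\nu^0$ and $\nu^1$. By Step 5, test $0$ is then active, which is a contradiction. $\blacksquare$

\end{document}
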